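\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbf t}
\newcommand{\D}{\mathbf d}
\newcommand{\DD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\widehat H}
\newcommand{\CC}{\widehat C}
\newcommand{\hp}{\widehat\psi}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\slk}{\operatorname{sl}}

\title{Szab\'o's transverse invariant is effective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the transverse element in Szab\'o's deformation of $\Z_2$ Khovanov homology distinguishes transverse knots that have the same knot type and self-linking number.
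\end{abstract}

\section{Introduction}

The problem studied here goes back to Plamenevskaya \cite{Plam}, who attached to a transverse link $T$ in the standard contact $3$-sphere a class $\psi(T)$ in Khovanov homology. An invariant of transverse knots is called \emph{effective} if it separates two transverse knots with the same knot type and the same self-linking number $\slk$. Such pairs were found by Etnyre and Honda \cite{EH} and by Birman and Menasco \cite{BM}. Knot Floer homology \cite{NOT} and knot contact homology \cite{Ng} both give effective invariants.

It has been asked many times whether Khovanov homology does too; see \cite{LNS}, \cite{HL}, \cite{Zhang}. Variants of $\psi$ were constructed by Wu \cite{Wu}, by Lipshitz, Ng and Sarkar \cite{LNS}, by Collari \cite{Collari} and by Montes de Oca \cite{MdO}. In all of these works effectiveness is left open.

In \cite{Sz}, Szab\'o added combinatorially defined higher differentials to the mod $2$ Khovanov complex. This gives a homology theory $\HH(L)$, modelled on the Heegaard Floer homology of the branched double cover. He observed that Plamenevskaya's cycle is still closed, and that it defines a transverse invariant $\hp(T)\in\HH(T)$. Our main result is that this invariant is effective, and that it is enough to ask whether it vanishes.

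\begin{thm}\label{main}
For every $k\geq 1$ there are transverse knots $T$ and $T^+$ of the same oriented knot type, such that
$$\slk(T^+)=\slk(T)+2k\qquad\text{and}\qquad \hp(T)\neq 0.$$
If $T'$ is obtained from $T^+$ by $k$ stabilizations, then $T$ and $T'$ have the same knot type and self-linking number, and $\hp(T')=0$.
\end{thm}

The usual source of candidate pairs is the negative flype of \cite{BM}. Flypes do not change $\psi$ \cite{LNS}, nor the contact branched double cover \cite{HKP}. The same holds for $\hp$, so our examples have a different origin.

\begin{thm}\label{flype}
The class $\hp$ is invariant under negative flypes. In particular the knots $T$ and $T'$ of Theorem \ref{main} are not related by any sequence of transverse isotopies and negative flypes.
\end{thm}

The proofs use a feature of Szab\'o's complex that the Khovanov complex lacks: its differential depends on an orientation of an arc at each crossing. We recall this in Section 2. In Section 3 we show that a resolution together with an acyclic orientation of its arcs defines a class in $\HH$, and we give rules for computing with these classes. The transverse element is one of them (Section 4). In Section 5 we construct knot diagrams whose number of Seifert circles can be reduced in two competing ways, one more efficient than the other. The less efficient reduction gives $T$. A sequence of band moves takes $\hp(T)$ to a sum of classes of the above kind, and in Section 6 we show that this sum is not zero. No computer calculation is needed.

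The same classes apply to a conjecture of Szab\'o \cite[Conjecture 8.2]{Sz}, that the $\delta$ graded reduced group $\HH_{red}$ detects the unknot among prime knots. In Section 7 we prove it for semi-adequate knots, a class that contains all alternating, positive and Montesinos knots \cite{LT}.

\begin{thm}\label{adequate}
Let $K$ be a semi-adequate knot and $U$ the unknot. If $\HH_{red}(K)\cong\HH_{red}(U)$ as $\delta$ graded vector spaces, then $K=U$.
\end{thm}

Several ingredients come from earlier work. The reduction of Seifert circles in Section 5 is a form of the move of Murasugi and Przytycki \cite{MP}. Following Plamenevskaya's cycle through diagrams that are not braids is an idea used in \cite{LNS}. Naturality of $\HH$ in the decoration was studied by Saltz \cite{Saltz}. Non-destabilizable transverse knots with self-linking number arbitrarily far below the maximum were first found by Etnyre, LaFountain and Tosun \cite{ELT}, using convex surfaces.

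Our argument depends on the higher differentials. It does not decide whether the original class $\psi$ is effective.

\section{Preliminary constructions}

We begin with the facts that we need from \cite{Sz}. Coefficients are in $\Z_2$, and diagrams lie in $S^2$. Until Section 7 we ignore grading shifts, so that the complexes depend only on unoriented diagrams.

A \emph{state} $I$ of a diagram $\DD$ is a choice of $0$- or $1$-resolution at each crossing. For an oriented diagram, the oriented resolution is the $0$-resolution at a positive crossing and the $1$-resolution at a negative one. At each $0$-resolved crossing there is a surgery arc, which we call a \emph{$0$-arc} of $I$. If $e$ is a $0$-arc, then $I+e$ is the state obtained by changing that crossing to $1$. The \emph{graph} of $I$ has the circles of $I$ as vertices and the $0$-arcs as edges.

The Khovanov chain group has a basis of monomials. A monomial is a state with each circle labelled $1$ or $x$. We write $z_I$ for the monomial in which every circle of $I$ is labelled $x$.

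A \emph{decoration} $\pp$ is an orientation of the arc at each crossing. Szab\'o's complex $\CC(\DD,\pp)$ has differential $\D=\D_1+\D_2+\cdots$, where $\D_1$ is the Khovanov differential and $\D_k$ is a sum over sets of $k$ $0$-arcs. The term of such a set involves only the \emph{active} circles, namely those met by the $k$ arcs. The other circles keep their labels. In particular a component of $\DD$ without crossings contributes a two-dimensional tensor factor, wherever it lies.

By the definitions in \cite[Sections 3 and 4]{Sz}, a term with $k\geq2$ can be non-zero on a monomial only in the following five cases.
\begin{itemize}
\item Type $A$: there are two active circles, both labelled $1$.
\item Type $B$: all active circles are labelled $x$, and the arcs form a directed cycle of length $k$ in the graph.
\item Type $C$: there is one active circle, labelled $1$. All $k$ arcs are therefore loops.
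\item Type $D$: all active circles are labelled $x$, and the arcs form two directed cycles, possibly loops, with one common vertex.
\item Type $E$: exactly one active circle is labelled $1$. Each of the others meets just one of the $k$ arcs, and this arc joins it to the first circle.
\end{itemize}
(The two terms of Szab\'o's Type $8$ are counted as Types $C$ and $D$.) We need the value of only one higher term. Suppose that two arcs run from two distinct circles labelled $x$ to a third circle labelled $1$, and arrive on the same side of it. This is of Type $E$, and the term merges the three circles into one circle labelled $x$.

The homology of $\CC(\DD,\pp)$ is a link invariant, and there is a spectral sequence to it from Khovanov homology \cite[Theorem 7.2]{Sz}. By the duality rule of \cite[Section 2]{Sz}, the complex of the mirror diagram is the dual complex.

\subsection{Changing the decoration.}

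For a crossing $m$, let $H_m$ be the map that changes $m$ from $0$ to $1$ as follows. If the arc merges two circles labelled $x$, the new circle is labelled $x$. If it splits a circle labelled $1$, both new circles are labelled $1$. On all other monomials $H_m$ is zero. If $\pp$ and $\pp'$ differ only at $m$, then
$$\Phi_m=1+H_m:\ \CC(\DD,\pp)\longrightarrow\CC(\DD,\pp')$$
is an isomorphism of complexes \cite[Theorem 5.4 and proof of Theorem 7.2]{Sz}.

\begin{lemma}
We have $\Phi_m^2=1$ and $\Phi_m\Phi_n=\Phi_n\Phi_m$.
\end{lemma}

\begin{proof}
Clearly $H_m^2=0$. The map $H_m$ does not change the label at any point of the diagram away from $m$. So $H_mH_n$ and $H_nH_m$ both vanish on a monomial unless each of the two arcs has the same label at its two ends. If one arc has label $x$ and the other has label $1$, they meet different circles, and the maps commute. If both have label $x$, either composite is non-zero exactly when the two surgeries together lower the number of circles by two. If both have label $1$, either composite is non-zero exactly when they raise it by two. The non-zero values agree.
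\end{proof}

We use the maps $\Phi_m$ to identify the homology groups for all decorations with one group $\HH(\DD)$.

Let $\DD_0$ and $\DD_1$ be the two resolutions of $\DD$ at a crossing. Then $\CC(\DD_1)$ is a subcomplex of $\CC(\DD)$ with quotient $\CC(\DD_0)$. The inclusion and the projection commute with all changes of decoration. We get an exact triangle
$$\HH(\DD_1)\stackrel{\iota}{\longrightarrow}\HH(\DD)\stackrel{\pi}{\longrightarrow}\HH(\DD_0)\longrightarrow\HH(\DD_1),$$
and hence
\begin{equation}\label{rank}
2\operatorname{rank}\iota=\dim\HH(\DD_1)+\dim\HH(\DD)-\dim\HH(\DD_0).
\end{equation}

\begin{lemma}\label{small}
The dimension of $\HH$ is $2$ for the unknot, $4$ for a Hopf link and $6$ for a trefoil.
\end{lemma}

\begin{proof}
These are the dimensions of mod $2$ Khovanov homology. By duality it is enough to show that the spectral sequence collapses for the closures of $\sigma_1^2$ and $\sigma_1^3$. Their Khovanov homology lies in homological degrees $0$, $2$ and $3$, so a higher differential would start in degree $0$. That group is spanned by $x_1x_2$ and $x_1+x_2$, where $x_1,x_2$ are the two circles of the all-$0$ state. Orient all arcs from $x_1$ to $x_2$. Then none of the five types applies to these elements, so both are cycles for $\D$.
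\end{proof}

\subsection{Reidemeister moves.}\label{reid}

We recall the isomorphisms constructed in the proof of \cite[Theorem 7.2]{Sz}. Subscripts record the resolutions at the crossings of the move. If a resolution contains a small circle $w$, a superscript $+$ or $-$ means that $w$ is labelled $1$ or $x$ respectively. In a braid, $\sigma_i$ denotes the crossing whose $0$-resolution is the identity braid.

\emph{The first move.} For a positive kink, the circle $w$ appears in the $0$-resolution. The subcomplex $C_0^+\oplus C_1$ is acyclic. The quotient $C_0^-$ is the complex of the diagram without the kink.

\emph{The second move.} Here $C_{01}$ is the complex of the simpler diagram, and $w$ appears in the resolution $10$. The subcomplex $C_{10}^+\oplus C_{11}$ is acyclic, and the inclusion of $C_{01}$ in the quotient is a quasi-isomorphism.

In both cases every $H_m$ preserves the acyclic subcomplex. If $m$ is a crossing of the move, then $\Phi_m$ induces the identity on $C_0^-$, respectively on the image of $C_{01}$. If $m$ is any other crossing, then $\Phi_m$ commutes with the maps above. So these two isomorphisms on $\HH$ do not depend on the decoration.

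\emph{The third move.} This replaces $\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1}$ by $\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$. For a suitable decoration, the complexes of the two diagrams are reduced to one common complex by cancellations that leave the subcomplex $C_{111}$ untouched. In both diagrams $C_{111}$ is the complex of the diagram $\DD_{111}$, in which the three crossings are replaced by the identity braid. So the resulting isomorphism intertwines the two maps $\iota$ out of $\HH(\DD_{111})$. This is all we need from it.

\section{Directed states}

\begin{defn}
A \emph{directed state} $(I,o)$ is a state $I$ with an orientation $o$ of its $0$-arcs, such that the graph of $I$ has no directed cycle. In particular the graph has no loop.
\end{defn}

Let $\pp$ be a decoration that extends $o$. Then $z_I$ is a cycle in $\CC(\DD,\pp)$. Indeed, every $0$-arc merges two circles labelled $x$, so $\D_1z_I=0$. Types $A$, $C$ and $E$ need a label $1$, while Types $B$ and $D$ need a directed cycle. If $I(m)=1$ then $H_mz_I=0$. So the class
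$$[I,o]\in\HH(\DD)$$
of $z_I$ does not depend on $\pp$. If we take the $0$-resolution of $\DD$ at a $0$-arc of $I$, then $\pi$ sends $[I,o]$ to the class of the same directed state with that arc omitted.

A \emph{height function} for $I$ is a real function $\eta$ on the circles of $I$ that takes different values at the two ends of each $0$-arc. Directing the arcs upwards gives a directed state, and we denote its class by $[I,\eta]$.

\begin{lemma}[Sum rule]\label{sum}
Let $S$ be a set of $0$-arcs of $I$. Fix orientations of the other $0$-arcs, and suppose that each of the $2^{|S|}$ ways to orient $S$ gives a directed state $(I,o)$. Let $\DD_S$ be the diagram obtained by taking the $1$-resolution at the crossings in $S$. Then $I+S$, with the fixed orientations $o'$, is a directed state of $\DD_S$, and
$$\sum_o\,[I,o]=\iota\,[I+S,o'].$$
Here $\iota$ is the composite of the maps $\iota$ for the crossings in $S$, in any order.
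\end{lemma}

\begin{proof}
By induction we may assume $S=\{e\}$. No directed path avoiding $e$ joins the two ends of $e$, since it would close up to a directed cycle for one orientation of $e$. So the graph remains acyclic when $e$ is contracted. In the complex of one orientation, the class of the other is represented by $\Phi_ez_I=z_I+z_{I+e}$.
\end{proof}

\begin{lemma}[Vanishing rule]\label{vanish}
Suppose that a $1$-resolved crossing $m$ of $I$ lies between two distinct circles of the same height. Then $[I,\eta]=0$.
\end{lemma}

\begin{proof}
Let $J$ be obtained from $I$ by changing $m$ to $0$, which merges the two circles. Direct the other $0$-arcs by $\eta$. The only directed cycle in the graph of $J$ is the loop $m$. So no term of Type $B$ or $D$ occurs, and $\D z_J=z_I$.
\end{proof}

\begin{lemma}[Sink rule]\label{sink}
Suppose that a circle $c$ of a directed state $(I,o)$ meets exactly two $0$-arcs $e$ and $f$. Suppose that they come from distinct circles, lie on the same side of $c$, and both point to $c$. Then reversing both $e$ and $f$ does not change $[I,o]$.
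\end{lemma}

\begin{proof}
The new orientation is acyclic, since $c$ is a source for it. Let $y$ be obtained from $z_I$ by labelling $c$ with $1$. The non-zero terms of $\D y$ are the merges along $e$ and along $f$, and the Type $E$ term of $\{e,f\}$. Therefore
$$\D y=z_{I+e}+z_{I+f}+z_{I+e+f}=z_I+\Phi_e\Phi_fz_I.\qedhere$$
\end{proof}

We now list three local moves on triples $(\DD,I,\eta)$. Each changes $\DD$ by Reidemeister moves.
\begin{itemize}
\item[(a)] Add or remove a positive kink that is $0$-resolved in the state. The small circle may have any height different from that of its neighbor.
\item[(b)] Suppose that $\DD$ contains a box with a braid word, that $I$ resolves this word to the identity braid, and that adjacent strands of the box have different heights. Replace the word by another word for the same braid, again resolved to the identity.
\item[(c)] Suppose that two edges of one face of $\DD$ lie on distinct circles of $I$ with the same height. Push one across the other by a second Reidemeister move, and give the new crossings the resolution $10$. The two circles are merged, and the merged circle keeps their height. The new small circle may have any other height.
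\end{itemize}
In (c) exactly one of the two new crossings is $0$-resolved. By choosing which edge passes over, we can make it either one.

\begin{lemma}\label{moves}
Each of these moves gives an isomorphism $\HH(\DD)\to\HH(\DD')$ that depends only on the change of the diagram, and that sends $[I,\eta]$ to $[I',\eta']$ for every $(I,\eta)$ to which the move applies.
\end{lemma}

\begin{proof}
We use the isomorphisms of Section \ref{reid}. For (a), the projection to $C_0^-$ sends $z_{I'}$ to $z_I$.

For (b), two words for the same braid are related by commuting distant letters, by inserting or deleting a pair of inverse letters, and by the third move in the form given above. The first operation is a planar isotopy. When an inverse pair is inserted, the new state has the resolution $01$, and $z_{I'}\in C_{01}$ is the image of $z_I$. For the third move, the classes on both sides are the images under $\iota$ of one class in $\HH(\DD_{111})$.

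For (c), take a decoration that extends the directions given by $\eta'$. Let $z_{ij}$ be the monomial with all labels $x$ in the state that has the resolution $ij$ and agrees with $I$ elsewhere. Thus $z_{10}=z_{I'}$, and $z_{01}$ is the image of $z_I$. In the state $00$ the two circles are merged, and the two new arcs are loops. The other $0$-arcs increase the height, so these loops are the only directed cycles. Hence the only higher term that can be non-zero on $z_{00}$ is the one for the two loops, and
$$\D z_{00}\in z_{10}+z_{01}+C_{11}.$$
So $z_{10}$ and $z_{01}$ are homologous in the quotient by $C_{10}^+\oplus C_{11}$.
\end{proof}

\section{The transverse element}

Let $\DD$ be an oriented diagram with writhe $\operatorname{wr}(\DD)$ and with $r(\DD)$ Seifert circles. We set
$$\ell(\DD)=\operatorname{wr}(\DD)-r(\DD).$$
Let $I$ be the oriented resolution. Number its complementary regions so that the number goes up by one when a circle is crossed from its left to its right. Give each circle the number of the region on its left. We call this the \emph{standard height function} $\eta$. At every crossing the circle on the right is higher by one than the circle on the left.

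\begin{defn}
The transverse element of $\DD$ is $\hp(\DD)=[I,\eta]\in\HH(\DD)$.
\end{defn}

For a closed braid all $0$-arcs point to the right, so this is the class defined in \cite[Section 8]{Sz}. In that case $\ell(\DD)$ is the self-linking number.

Transverse links correspond to braids modulo conjugation and positive stabilization \cite{OSh}, \cite{Wrinkle}. So moves (a) and (b) recover Szab\'o's observation that $\hp$ is a transverse invariant: a transverse isotopy gives an isomorphism on $\HH$ that preserves $\hp$.

\begin{lemma}\label{stab}
If $T'$ is a stabilization of a transverse link, then $\hp(T')=0$.
\end{lemma}

\begin{proof}
Write $T'$ as the closure of $\beta\sigma_m^{-1}$, where $\beta$ has $m$ strands. The last Seifert circle meets no $0$-arc, so we may give it the height of its neighbor. Now apply Lemma \ref{vanish}.
\end{proof}

A \emph{Vogel move} is a second Reidemeister move between two edges of a face that lie on distinct Seifert circles and have the face on the same side. These circles have the same standard height, and the new oriented resolution is $10$. So a Vogel move is a case of move (c), and it preserves $\hp$. It also preserves $\ell$. Any connected diagram can be turned into a closed braid by Vogel moves \cite{Vogel}, see also \cite{Yamada}. This proves:

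\begin{prop}\label{braid}
For each connected oriented diagram $\DD$ there is a transverse link $T$ of the same oriented link type, with $\slk(T)=\ell(\DD)$, and an isomorphism $\HH(\DD)\to\HH(T)$ that sends $\hp(\DD)$ to $\hp(T)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{flype}]
A negative flype exchanges the closures of $\alpha\sigma_m^k\beta\sigma_m^{-1}$ and $\alpha\sigma_m^{-1}\beta\sigma_m^k$, where $\alpha$ and $\beta$ have $m$ strands and $k\in\Z$. In $S^2$ the two diagrams differ only in a disk that contains the last Seifert circle. The $m$-th circle meets this disk in a top arc and a bottom arc. The last circle is joined to one of them by the twist region $\sigma^k$, and to the other by one negative crossing. The flype exchanges these roles.

Let $\DD$ be a third diagram, equal to these two outside the disk. Inside the disk its oriented resolution consists of a left arc, a right arc, and a circle $v$ between them. The circle $v$ is joined to the left arc by one positive crossing, and to the right arc by the twist region $\sigma^{k-1}$. The left and right arcs lie on distinct Seifert circles, because the top and bottom arcs lay on the same one.

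Make a Vogel move between the left and right arcs above $v$, with the new positive crossing next to $v$. Then $v$, the new bottom arc and the new small circle are the three strands of a box with word
$$\sigma_1\sigma_2\sigma_1^{k-1}=\sigma_2^{k-1}\sigma_1\sigma_2.$$
After move (b) the circle $v$ is a positive kink, and we remove it by move (a). The small circle is now joined to the bottom arc by $\sigma^k$, and to the top arc by one negative crossing. This is one of our two closed braids. Making the Vogel move below $v$ gives the other. By Lemma \ref{moves} both transverse elements correspond to $\hp(\DD)$.

The second statement follows from the first and Theorem \ref{main}.
\end{proof}

\section{Diagrams from plane graphs}

A plane graph $G$ with signed edges gives a diagram $\DD(G)$. It is the boundary of a surface with a disk for each vertex and a half-twisted band for each edge. The twist is chosen so that cutting the band is the $0$-resolution for a positive edge, and the $1$-resolution for a negative edge. Cutting the band deletes the edge, and the other resolution contracts it.

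We write $\HH(G)$ for $\HH(\DD(G))$. The state that cuts all bands has the vertices as circles and the positive edges as $0$-arcs. If $\eta$ is a height function for this state, we write $[\eta]\in\HH(G)$ for its class.

Suppose that $G$ is connected and bipartite, with a chosen vertex $O$. Then $\DD(G)$ has an orientation for which this state is the oriented resolution, and the signs of the edges are the signs of the crossings. We choose it so that the standard height is $0$ on the part containing $O$, and $1$ on the other part.

\begin{defn}
A set $F$ of vertices of height $1$ is \emph{reducible} if the following hold.
\begin{itemize}
\item Each $v\in F$ meets exactly one negative edge, called its \emph{spoke}, and the other end of the spoke is $O$.
\item Each $v\in F$ meets at least one positive edge. The positive edges at $v$ end at distinct vertices, none of which is $O$.
\item No vertex other than $O$ is adjacent to two vertices of $F$.
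\end{itemize}
\end{defn}

Let $G/F$ be obtained by contracting the spokes of $F$. For a function $\epsilon:F\to\{\pm1\}$ we define a height function $\eta_\epsilon$ on $G/F$. A vertex other than $O$ that was adjacent to $v\in F$ has height $\epsilon(v)/2$. All other vertices keep their standard height, and $O$ has height $0$.

\begin{prop}\label{reduce}
If $F$ is reducible, then the oriented link of $\DD(G)$ has a diagram $\DD_F$ with
$$\ell(\DD_F)=\ell(\DD(G))+2|F|.$$
Moreover there is a linear map $\HH(\DD_F)\to\HH(G/F)$ that sends $\hp(\DD_F)$ to $\sum_\epsilon[\eta_\epsilon]$.
\end{prop}

\begin{proof}
Let $v\in F$. List the positive crossings on the circle $v$ as $e_1,\dots,e_d$, in cyclic order starting after the spoke. They lead to distinct circles $c_1,\dots,c_d$ of height $0$.

If $d\geq2$, consider the face between $e_1$ and $e_2$. Make a Vogel move in it between the edges of $c_1$ and $c_2$ adjacent to these crossings, with the new positive crossing next to $v$. This merges $c_1$ and $c_2$, and creates a small circle of height $-1$. The circle $v$, the merged circle and the small circle are the three strands of a box with word $\sigma_1\sigma_2\sigma_1$. Replace this word by $\sigma_2\sigma_1\sigma_2$. Now $v$ has one positive crossing fewer, and its positive crossings still lead to distinct circles of height $0$.

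Repeat this until $v$ has a single positive crossing $e_v$, leading to the circle $c_v$ into which $c_1,\dots,c_d$ have been merged. Do the same for every $v\in F$, and call the result $\DD^\circ$. These moves preserve $\ell$. Since $F$ is reducible, the circles $c_v$ are distinct from each other and from $O$.

In $\DD^\circ$ each $v\in F$ bounds a bigon, with one positive and one negative crossing. Remove all these bigons by second Reidemeister moves, and let $\DD_F$ be the result. Each removal keeps the writhe and merges the three Seifert circles $O$, $v$, $c_v$ into one. This gives the formula for $\ell(\DD_F)$.

Let $\DD^\sharp$ be obtained from $\DD^\circ$ by taking the $0$-resolution at the spokes of $F$. Let $I^\sharp$ be its state that agrees with the oriented resolution of $\DD^\circ$ at all remaining crossings. In this state all $v\in F$ are merged with $O$. Removing a bigon is the same as taking the non-oriented resolution at both of its crossings. So $\DD_F$ is the $1$-resolution of $\DD^\sharp$ at the set $S=\{e_v\}_{v\in F}$, and $I^\sharp+S$ is the oriented resolution of $\DD_F$.

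Define a height function $\eta^\sharp_\epsilon$ for $I^\sharp$ by giving $c_v$ the height $\epsilon(v)/2$. The other circles keep their heights $-1$, $0$ or $1$ from $\DD^\circ$, with $O$ at height $0$. As $\epsilon$ varies, the arcs of $S$ take all possible directions. Every other $0$-arc keeps its standard direction. So Lemma \ref{sum} gives
$$\iota\,\hp(\DD_F)=\sum_\epsilon\,[I^\sharp,\eta^\sharp_\epsilon].$$

The moves from $\DD(G)$ to $\DD^\circ$ take place away from the spokes. So the same moves turn $\DD(G/F)$ into $\DD^\sharp$. We check that they are moves of types (c) and (b) for every $\eta_\epsilon$. In each second Reidemeister move the two merged circles have the same height $\epsilon(v)/2$, and the new circle is given height $-1$. In each box the three strands have heights $0$, $\epsilon(v)/2$ and $-1$. By Lemma \ref{moves} there is a single isomorphism $\HH(G/F)\to\HH(\DD^\sharp)$ that sends $[\eta_\epsilon]$ to $[I^\sharp,\eta^\sharp_\epsilon]$ for all $\epsilon$. The required map is $\iota$ followed by the inverse of this isomorphism.
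\end{proof}

We now define the examples; see Figure \ref{graph}. Fix $n\geq2$.

\begin{defn}
The graph $G_n$ is built as follows.
\begin{itemize}
\item Place vertices $b_0,\dots,b_n$ in order on a line. Between each consecutive pair $b_{i-1},b_i$ place two more vertices, one above the line and one below. Let $\B=\{b_0,\dots,b_n\}$, and let $\A$ be the set of the $2n$ other vertices.
\item Join each $a\in\A$ to each of its two vertices $b_{i-1},b_i$ by a path of two positive edges. Let $p_a$ be the midpoint of the path to the vertex with even index, and $q_a$ the midpoint of the other path.
\item All vertices of $\A\cup\B$ now lie on the unbounded face. Put a vertex $O$ in this face, and join it to each of them by a negative edge.
\item Add a path $b_0,p_0,u,O$ of three positive edges alongside the edge from $b_0$ to $O$.
\end{itemize}
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1, v/.style={circle,fill,inner sep=1.4pt}]
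\draw (0,0)--(1.5,1)--(3,0)--(1.5,-1)--cycle;
\draw (3,0)--(4.5,1)--(6,0)--(4.5,-1)--cycle;
\draw (0,0)--(-2.1,1.05);
\draw[dashed] (0,0)--(-2.1,0);
\draw[dashed] (3,0)--(3,1.8);
\draw[dashed] (6,0)--(7.5,0);
\foreach \x in {1.5,4.5}{\draw[dashed] (\x,1)--(\x,1.8); \draw[dashed] (\x,-1)--(\x,-1.8);}
\foreach \x/\y in {0/0,3/0,6/0,1.5/1,1.5/-1,4.5/1,4.5/-1,0.75/0.5,2.25/0.5,0.75/-0.5,2.25/-0.5,3.75/0.5,5.25/0.5,3.75/-0.5,5.25/-0.5,-0.7/0.35,-1.4/0.7}
 \node[v] at (\x,\y) {};
\node[below] at (-0.1,-0.05) {$b_0$};
\node[below] at (3,-0.1) {$b_1$};
\node[below] at (6.1,-0.05) {$b_2$};
\node[above right] at (1.5,1) {$a$};
\node[above] at (0.6,0.55) {$p_a$};
\node[above] at (2.4,0.55) {$q_a$};
\node[above] at (-0.65,0.4) {$p_0$};
\node[above] at (-1.35,0.75) {$u$};
\end{tikzpicture}
\caption{The graph $G_2$, with the vertex $O$ at infinity. Solid edges are positive and dashed edges are negative.}
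\label{graph}
\end{figure}

The graph $G_n$ is bipartite, and its vertices of height $1$ are those of $\A\cup\B\cup\{u\}$. Both $\A$ and $\B$ are reducible, and $|\A|-|\B|=n-1$.

\section{Proof of $\hp(T)\neq0$.}

\begin{thm}\label{nonzero}
The class $\sum_\epsilon[\eta_\epsilon]\in\HH(G_n/\B)$ is not zero.
\end{thm}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=k+1$. If $\DD(G_n)$ has more than one component, then some crossing involves two different components. Add a path of five positive edges, with new interior vertices, alongside the corresponding edge of the graph. This attaches a band between those two components. The graph is still bipartite, and $\A$ and $\B$ are still reducible. After finitely many such steps we have a graph $G$ for which $\DD(G)$ is a knot.

Apply Propositions \ref{reduce} and \ref{braid} to the sets $\B$ and $\A$ in $G$. We get transverse representatives $T$ and $T^+$ of this oriented knot, with
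$$\slk(T^+)-\slk(T)=2(|\A|-|\B|)=2k.$$
We also get a linear map that sends $\hp(T)$ to $\sum_\epsilon[\eta_\epsilon]\in\HH(G/\B)$.

Now delete all the added edges by means of the maps $\pi$. The image of this sum is the class of Theorem \ref{nonzero}, tensored with a factor $x$ for each isolated vertex. So $\hp(T)\neq0$. Finally $\hp(T')=0$ by Lemma \ref{stab}.
\end{proof}

It remains to prove Theorem \ref{nonzero}. Write $\Gamma=G_n/\B$. This graph is a union of blocks that meet only at $O$. One block is the positive triangle with vertices $O,p_0,u$. For each $a\in\A$ there is a block $\Theta_a$. It consists of the two positive paths $O,p_a,a$ and $O,q_a,a$, and one negative edge from $O$ to $a$.

We will delete and contract some of the edges $Op_a$, $Oq_a$ and $Op_0$. The links of the resulting blocks are as follows.
\begin{center}
\begin{tabular}{ll}
$\Theta_a$ & two-component unlink\\
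$\Theta_a$ with $Op_a$ contracted & unknot\\
$\Theta_a$ with $Op_a$ deleted & unknot\\
$\Theta_a$ with $Op_a$ and $Oq_a$ contracted & unknot\\
$\Theta_a$ with $Op_a$ contracted and $Oq_a$ deleted & two-component unlink\\
the triangle & trefoil\\
the triangle with $Op_0$ contracted & Hopf link\\
the triangle with $Op_0$ deleted & unknot
\end{tabular}
\end{center}
Up to mirror image, the first link is the pretzel link $P(2,2,-1)$, which is a two-bridge link of determinant $0$. The other entries are seen by removing kinks and bigons.

The link of a plane graph whose blocks meet at one vertex is an iterated connected sum of the links of the blocks. Suppose that each block of a graph $\Gamma'$ of this kind is taken from the table, and that $c$ of them give two-component unlinks. Then the link of $\Gamma'$ is the split union of $c$ unknots with the link of the block coming from the triangle. By Lemma \ref{small},
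\begin{equation}\label{dims}
\dim\HH(\Gamma')=2^c\cdot6,\quad 2^c\cdot4\quad\text{or}\quad 2^c\cdot2,
\end{equation}
according as $Op_0$ is kept, contracted or deleted.

Let $s$ assign a sign to $p_0$ and to each $p_a$ and $q_a$. Give each of these vertices the height $s/2$. Give $O$ the height $0$, and give $u$ and the vertices of $\A$ the height $1$. We denote the resulting class by $[s]\in\HH(\Gamma)$. The class $[\eta_\epsilon]$ is the case where each of these vertices has the sign $\epsilon(b_i)$ of its neighbor $b_i$ in $G_n$.

\begin{lemma}\label{equal}
If $s(p_a)=s(q_a)$ for some $a$, then $[s]=0$.
\end{lemma}

\begin{proof}
Lower the height of $a$ from $1$ to $0$. If both signs are negative, no arc changes direction. If both are positive, the two arcs at $a$ are reversed, and by Lemma \ref{sink} the class does not change. The negative edge of $\Theta_a$ now lies between two distinct circles of height $0$, so Lemma \ref{vanish} applies.
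\end{proof}

\begin{lemma}\label{swap}
Exchanging the values $s(p_a)$ and $s(q_a)$ for one $a$ does not change $[s]$.
\end{lemma}

\begin{proof}
Fix the other signs, and add up $[s]$ over the four values of $(s(p_a),s(q_a))$. By Lemma \ref{sum} the result lies in the image of the composite
$$\HH(\Gamma/\{Op_a,Oq_a\})\stackrel{\iota}{\longrightarrow}\HH(\Gamma/Op_a)\stackrel{\iota}{\longrightarrow}\HH(\Gamma).$$
By (\ref{dims}), the first two groups have the same dimension $N$, and deleting $Oq_a$ from $\Gamma/Op_a$ gives a group of dimension $2N$. So the first map is zero by (\ref{rank}), and the sum of the four classes vanishes. Two of them vanish by Lemma \ref{equal}. Hence the other two are equal.
\end{proof}

Let $\Gamma_1$ be obtained from $\Gamma$ by contracting $Op_0$ and all the edges $Op_a$. Let $\eta_1$ be the height function on $\Gamma_1$ that is $0$ at $O$, is $-1/2$ at each $q_a$, and is $1$ on $\A\cup\{u\}$.

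\begin{lemma}\label{image}
We have $\sum_\epsilon[\eta_\epsilon]=\iota[\eta_1]$, and the map $\iota:\HH(\Gamma_1)\to\HH(\Gamma)$ is injective.
\end{lemma}

\begin{proof}
If $\epsilon(b_{i-1})=\epsilon(b_i)$ for some $i$, then $[\eta_\epsilon]=0$ by Lemma \ref{equal}. So only the two alternating functions $\epsilon$ contribute. In one of them $p_0$ and all $p_a$ are positive, and all $q_a$ are negative. In the other every sign is reversed. By Lemma \ref{swap} we may exchange the signs of $p_a$ and $q_a$ in the second term, for every $a$. Therefore $\sum_\epsilon[\eta_\epsilon]$ is the sum of the two classes $[s]$ with
$$s(p_a)=+1\ \text{ and }\ s(q_a)=-1\ \text{ for all }a,\qquad s(p_0)=\pm1.$$
By Lemma \ref{equal} this equals the sum of $[s]$ over all $s$ for which every $q_a$ is negative. By Lemma \ref{sum} that sum is $\iota[\eta_1]$.

For injectivity we contract the edges one at a time, and use (\ref{dims}). For an edge $Op_a$, the groups $\HH(\DD_1)$, $\HH(\DD)$, $\HH(\DD_0)$ of the exact triangle have dimensions $N$, $2N$, $N$ for some $N$. For the edge $Op_0$ they have dimensions $4N$, $6N$, $2N$. In both cases (\ref{rank}) shows that $\iota$ is injective.
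\end{proof}

\begin{lemma}\label{last}
The class $[\eta_1]\in\HH(\Gamma_1)$ is not zero.
\end{lemma}

\begin{proof}
In $\Gamma_1$ each $a\in\A$ is joined to $O$ by one positive and one negative edge. Delete all other edges of $\Gamma_1$. They are positive, so the maps $\pi$ send $[\eta_1]$ to the class of the same height function on the smaller graph.

Isolated vertices only contribute factors $x$, and we discard them. One of the remaining digons then bounds a face. It is a box with word $\sigma_1\sigma_1^{-1}$ or $\sigma_1^{-1}\sigma_1$, on two strands of heights $0$ and $1$. Remove it by move (b), which makes its vertex $a$ isolated. Repeating this, we reach a diagram without crossings. By Lemma \ref{moves} our class becomes the monomial with all labels $x$, which is not zero.
\end{proof}

Theorem \ref{nonzero} follows from Lemmas \ref{image} and \ref{last}.

\section{Further applications}

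Call a diagram \emph{$0$-adequate} if the graph of its all-$0$ state has no loop. A knot is \emph{semi-adequate} if it or its mirror has such a diagram. Let $\Lambda$ be the simple graph obtained from the graph of the all-$0$ state by identifying parallel edges. Its first Betti number $b_1(\Lambda)$ is known to control the second non-trivial Khovanov group, see \cite{PPS}. Directed states show that this contribution survives in $\HH$.

Recall from \cite[Section 8]{Sz} that $\HH_{red}$ is the homology of the subcomplex in which the circle through a base point is labelled $x$. This subcomplex contains every $z_I$ and is preserved by the maps $H_m$. The differential is homogeneous for the $\delta$ grading. In the reduced theory, the grading of a monomial in the state $I$ is
$$\#\{\text{labels }1\}-\#\{\text{labels }x\}-|I|+n^++1,$$
where $n^+$ is the number of positive crossings. The unknot lies in grading $0$.

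\begin{prop}\label{betti}
If $K$ has a $0$-adequate diagram, then $\dim\HH_{red}(K)\geq1+b_1(\Lambda)$.
\end{prop}

\begin{proof}
Let $I$ be the all-$0$ state. Fix a decoration that makes it a directed state, so that $z_I$ is a cycle. Choose a spanning tree of $\Lambda$, and let $e$ be an edge of $\Lambda$ outside it. Consider two total orders of the circles that begin with the two ends of $e$, and differ only by exchanging these ends. They give two directed states that differ exactly on the set $S_e$ of arcs lying over $e$.

Use the maps $\Phi_m$ to carry the two cycles to the fixed decoration, and let $y_e$ be their sum. Grade monomials by the number $|J|$ of $1$-resolutions in their state $J$. Then $y_e$ has no part in degree $0$, and its part in degree $1$ is
$$\sum_{m\in S_e}z_{I+m}.$$

Suppose that a linear combination of $z_I$ and the $y_e$ is a boundary $\D y$. Boundaries have no part in degree $0$, so $z_I$ does not occur. The part of $\D y$ in degree $1$ is $\D_1y_0$, where $y_0$ is the part of $y$ in degree $0$. By the $\delta$ grading we may assume that $y_0$ is a sum of monomials with exactly one label $1$. Such a monomial is sent by $\D_1$ to the sum of $z_{I+m}$ over the arcs $m$ at the circle labelled $1$. So the union of the sets $S_e$ that occur is an edge cut of the graph of $I$. This cut misses a spanning tree, so it is empty. Thus the classes of $z_I$ and the $y_e$ are linearly independent.
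\end{proof}

\begin{proof}[Proof of Theorem \ref{adequate}]
By the duality rule, the reduced complex of the mirror of $K$ is dual to the quotient of the complex of $K$ by its reduced subcomplex. Seed \cite[Proposition 1.3]{Seed} showed that this quotient and the reduced subcomplex have isomorphic spectral sequences, by means of a chain map that is homogeneous for $\delta$. So the hypothesis on $K$ also holds for its mirror, and we may assume that $K$ has a $0$-adequate diagram $\DD$.

By Proposition \ref{betti} the graph $\Lambda$ is a tree. Hence the surface made of disks and bands from the all-$0$ state $I$ is orientable. So $I$ is the oriented resolution, and all crossings are positive. The non-zero class of $z_I$ has $\delta$ grading $n^+-r(\DD)+1$, which is twice the genus of this Seifert surface. By assumption this grading is $0$. So $K$ bounds a disk.
\end{proof}

Two problems are left open by this work. The first is the original one.

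\begin{question}
Is there a transverse knot $T$ whose self-linking number is not maximal in its knot type, and for which $\psi(T)\neq0$ in Khovanov homology?
\end{question}

The second is suggested by the analogy between $\hp$ and the contact invariant in Heegaard Floer homology.

\begin{question}
Does $\hp(T)\neq0$ imply that the contact branched double cover of $T$ is tight?
\end{question}

\end{document}
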